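# Exact relaxation and dephasing in the many-fermion Caldeira-Leggett model at any particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermions in a harmonic trap, driven by the fluctuating force of an oscillator bath, were treated by Marquardt and Golubev using bosonization, which requires a large particle number $N$ and levels close to the Fermi energy. We remove both restrictions. An exact factorization of the fermion operator gives the particle and hole propagators for any $N$, coupling strength and temperature, and the zero-temperature density matrix after a particle has been added. At weak coupling these take closed forms. The undamped spectral lines of the bosonized theory acquire a width at every $T>0$, and the energy lost by an added particle grows linearly with its initial level instead of saturating. We also show that a cubic coupling potential suffices for complete relaxation at every $N$.

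---

Much of what is known about quantum dissipation [1] has been tested against one solvable example, the Caldeira-Leggett model of a particle coupled to harmonic oscillators [2]. Comparable benchmarks for many fermions are scarce, because the bath correlates the particles while the Pauli principle restricts their transitions. The available approaches include fermionic influence functionals [3] and bosonization, which has been applied to open Luttinger liquids [4] and to single electrons in edge channels [5].

Marquardt and Golubev [6,7] introduced a direct many-fermion version of the damped oscillator and computed its Green's functions for $N\to\infty$. They found that propagators do not decay completely, and that an added particle heats the Fermi sea while keeping part of its energy. Reference [7] also examines some aspects of small $N$. The general finite-$N$ calculation was set aside because of the antisymmetrization. The separation of the center of mass (c.m.), which is also used for trapped particles in cavities [8], does not settle it: adding a fermion changes the definition of the c.m. and its coupling to the bath.

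In this Letter we solve the finite-$N$ problem. The Pauli principle enters the propagators through one sequence of weights, which does not depend on the bath. At $T=0$ such weights are known in nuclear physics, as c.m.-corrected spectroscopic factors [9] and eigenvalues of the resonating-group norm kernel [10], and we borrow the generating-function idea used there. We extend the weights to $T>0$ and combine them with the dissipative dynamics. We then derive the consequences that bosonization misses, and finally turn to nonlinear coupling.

*The model* – Spinless fermions with ladder operators $a_j$ are governed by ($\hbar=1$)

$$H=\omega_0\sum_j a_j^\dagger a_j+\frac{F}{\sqrt{2m\omega_0}}\sum_j(a_j+a_j^\dagger)+H_B .\tag{1}$$

The force $F$ is linear in the bath oscillators and has an arbitrary spectrum. As in Ref. [6], $\omega_0$ includes the counterterm, and $c_n$ removes a fermion from level $n$. Green's functions connect the sectors with $N\ge1$ and $N+1$ particles, both assumed stable. We abbreviate

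$$M=N+1,\quad r=\sqrt{N/M},\quad s=1/\sqrt M,\quad q=e^{-\beta\omega_0},\quad \bar n=\frac{q}{1-q}.$$

The c.m. mode $B=N^{-1/2}\sum_j a_j$ commutes with permutations. The $N$-particle space is therefore the product of an oscillator and a space of antisymmetric relative states, and

$$H=h_N+\omega_0K,\qquad h_N=\omega_0B^\dagger B+\sqrt{\frac{N}{2m\omega_0}}\,F(B+B^\dagger)+H_B .\tag{2}$$

Here $K=\sum_ja_j^\dagger a_j-B^\dagger B$ acts on the relative motion only. The canonical equilibrium state $\langle\cdots\rangle_N$ factorizes in the same way.

*Adding a fermion* – In first quantization, $c_n^\dagger\Psi=\sqrt M\,\mathcal A(\Psi\otimes|n\rangle)$, where $\mathcal A$ projects on antisymmetric states. Let $a$ be the ladder operator of the new particle, and define

$$B'=rB+sa,\qquad \tilde a=ra-sB .$$

Then $B'$ is the new c.m. mode and $\tilde a$ is a new relative mode. For any c.m. state $\psi$, expand $\psi\otimes|n\rangle=\sum_k(A_{kn}\psi)\otimes|k\rangle$ in number states of $\tilde a$. Since $\mathcal A$ does not act on $B'$, we obtain the exact identity

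$$c_n^\dagger=\sum_{k\ge0}A_{kn}\otimes d_k^\dagger,\qquad d_k^\dagger\chi=\sqrt M\,\mathcal A(\chi\otimes|k\rangle),\tag{3}$$

where $\chi$ is any relative state of $N$ fermions.

The change of modes sends a coherent state with amplitudes $(b,z)$ in $(B,a)$ to one with amplitudes $(rb+sz,\,rz-sb)$ in $(B',\tilde a)$. Writing $B$ for the c.m. mode of either sector, this means

$$A(w,z)\equiv\sum_{k,n}\frac{w^kz^n}{\sqrt{k!\,n!}}A_{kn}=e^{rwz}\,e^{szB^\dagger}\,r^{B^\dagger B}\,e^{-swB}.\tag{4}$$

The change of modes conserves the number of quanta, so $d_k^\dagger$ raises $K$ by $k$. Hence $d_k^\dagger(t)=e^{ik\omega_0t}d_k^\dagger$, and

$$\langle d_kd_{k'}^\dagger\rangle_N=\delta_{kk'}\mu_k^>,\qquad\langle d_{k'}^\dagger d_k\rangle_M=\delta_{kk'}\mu_k^< .$$

These weights lie between $0$ and $M$. They involve only the relative motion, so we may compute them with the bath switched off.

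At $T=0$ the Fermi sea is $|0\rangle\otimes\chi_0$. Put $c^\dagger(z)=\sum_nz^nc_n^\dagger/\sqrt{n!}$, and define $c(z)$ and $d^\dagger(z)$ likewise. Equations (3) and (4) give

$$c^\dagger(z)\,|0\rangle\otimes\chi_0=e^{szB^\dagger}|0\rangle\otimes d^\dagger(rz)\chi_0 .\tag{5}$$

The squared norm of the left side is $E_N(x)=\sum_{n\ge N}x^n/n!$, with $x=|z|^2$. Comparison with the right side yields

$$\sum_k\mu_k^>\frac{(r^2x)^k}{k!}=e^{-x/M}E_N(x)\qquad(T=0).\tag{6}$$

At general $T$, Eq. (3) expresses the occupations of $M$ uncoupled fermions as $f_n=\sum_k\mu_k^<\langle A_{kn}A_{kn}^\dagger\rangle$. The last factor is the probability of finding $n$ quanta in $a=r\tilde a+sB'$ when $\tilde a$ holds $k$ quanta and $B'$ is thermal. We write $(1-\vartheta)^{a^\dagger a}={:}e^{-\vartheta a^\dagger a}{:}$ and perform the Gaussian average over $B'$:

$$\sum_k\mu_k^<y^k=\Big(1+\frac{\vartheta\bar n}{M}\Big)\sum_nf_n(1-\vartheta)^n,\qquad y=1-\frac{N\vartheta}{M+\vartheta\bar n}.\tag{7}$$

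In particular,

$$\sum_k\mu_k^<y^k=\sum_{n=0}^{N}\Big(\frac{My-1}{N}\Big)^n\qquad(T=0).\tag{8}$$

For $T>0$, let $Z_M=q^{M(M-1)/2}/\prod_{i=1}^M(1-q^i)$ be the free partition function, with $Z_0=1$. Iterating the canonical identity $Z_Mf_n^{(M)}=q^nZ_{M-1}(1-f_n^{(M-1)})$ gives $f_n=\sum_{j=1}^M(-1)^{j-1}q^{jn}Z_{M-j}/Z_M$. Each term turns Eq. (7) into a geometric series in $y$. With $[j]=(1-q^j)/(1-q)$, the result is

$$\mu_k^<=N\sum_{j=1}^{M}(-1)^{j-1}\frac{Z_{M-j}}{Z_M}\,\frac{(Mq^j-q[j])^k}{(M-[j])^{k+1}},\qquad \mu_k^>=\frac{Z_M}{Z_N}\,q^{-k}\mu_k^< .\tag{9}$$

The second relation follows from cyclicity of the trace. As a check, $N=1$ gives $\mu_k^>=1-(-1)^k$, since two fermions admit only odd relative states.

*Derivation of Green's functions* – Inserting Eq. (3) into the propagators gives our central result:

$$\begin{aligned}\langle c_n(t)c_{n'}^\dagger\rangle_N&=\sum_k\mu_k^>\,e^{-ik\omega_0t}\;\frac{g^k_{nn'}(-t-i\beta,\;t)}{\mathrm{Tr}\,e^{-\beta h_N}},\\[2pt] \langle c_{n'}^\dagger(t)c_n\rangle_M&=\sum_k\mu_k^<\,e^{ik\omega_0t}\;\frac{g^k_{nn'}(t,\;-t-i\beta)}{\mathrm{Tr}\,e^{-\beta h_M}},\end{aligned}\tag{10}$$

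where $g^k_{nn'}(t_1,t_2)=\mathrm{Tr}\,[e^{-ih_Nt_1}A_{kn}^\dagger e^{-ih_Mt_2}A_{kn'}]$. This trace involves only the c.m. and the bath, and we now evaluate it. We take finitely many bath oscillators and $T>0$. The continuum and $T=0$ follow as limits.

By Eq. (4), $g^k_{nn'}$ is $k!\sqrt{n!\,n'!}$ times the coefficient of $(ww')^kz'^{\,n}z^{n'}$ in

$$\mathcal G=e^{r(wz+w'z')}\,\mathrm{Tr}\big[W_1e^{-sw'B^\dagger}W_2\,e^{sz'B}\,W_3\,e^{szB^\dagger}W_4\,e^{-swB}\big],$$

with $W_1=e^{-ih_Nt_1}$, $W_3=e^{-ih_Mt_2}$ and $W_2=W_4=r^{B^\dagger B}$. Collect all c.m. and bath ladder operators in a vector $\mathbf b$, and define matrices $S_i$ by $W_i^{-1}\mathbf bW_i=S_i\mathbf b$. Thus $S_1$ and $S_3$ are classical propagators of the damped oscillator, while $S_2=S_4$ multiplies $B$ by $r$ and $B^\dagger$ by $1/r$.

Put $W=W_1W_2W_3W_4$ and $S=S_1S_2S_3S_4$. Moving the four linear exponentials to the right of $W$ changes their exponents into

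$$X_1=-sw'(S_2S_3S_4\mathbf b)_{B^\dagger},\quad X_2=sz'(S_3S_4\mathbf b)_B,\quad X_3=sz(S_4\mathbf b)_{B^\dagger},\quad X_4=-swB .$$

Wick's theorem for the Gaussian operator $W$ [11] then gives

$$\mathcal G=\mathrm{Tr}\,W\,\exp\Big[r(wz+w'z')+\tfrac12\sum_i\langle X_i^2\rangle_W+\sum_{i<j}\langle X_iX_j\rangle_W\Big].\tag{11}$$

The contractions $C_{ij}=\mathrm{Tr}(Wb_ib_j)/\mathrm{Tr}\,W$ obey $C^T=SC$ by cyclicity, and $C-C^T=\epsilon$ with $\epsilon_{ij}=[b_i,b_j]$. Together with the standard Gaussian trace formula, this gives

$$C=(1-S)^{-1}\epsilon,\qquad\frac{\mathrm{Tr}\,W}{\mathrm{Tr}\,e^{-\beta h}}=\frac1r\left[\frac{\det(1-S_\beta)}{\det(1-S)}\right]^{1/2}.\tag{12}$$

Here $h$ is the Hamiltonian in the corresponding denominator of Eq. (10), and $S_\beta$ is the matrix of $e^{-\beta h}$. The factor $1/r$ comes from ordering $W_2$ and $W_4$ symmetrically. The root is continued from its value $1$ at $t=0$, $r=1$.

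Equations (6)–(12) involve no approximation. The size of the matrices does not depend on $N$, and at $T=0$ the sum for the hole propagator ends at $k=N$.

The ingredients of Ref. [6] reappear term by term as $N\to\infty$. Near the Fermi level, the $A_{kn}$ tend to the Fourier coefficients of the c.m. vertex operator $\exp(e^{ix}B^\dagger-e^{-ix}B)$. At $T=0$, $\mu^<_{N-i}$ tends to the coefficient of $Y^i$ in $e^{1-Y}/(1-Y)=\exp(1+\sum_{\ell\ge2}Y^\ell/\ell)$, the factor contributed by the undamped boson modes.

*Weak coupling* – For explicit decay laws we take the weak-coupling limit at fixed $N$. It is described by the master equation [12]

$$\dot\varrho=-i\Delta[L^\dagger L,\varrho]+\gamma(\bar n+1)\mathcal D[L]\varrho+\gamma\bar n\,\mathcal D[L^\dagger]\varrho\tag{13}$$

and the regression theorem. Here $L=\sum_ja_j$ and $\mathcal D[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$. We use the interaction picture and omit a uniform shift of all single-particle levels. The c.m. of $N$ particles has damping rate $\Gamma=N\gamma$ and frequency $\omega_0'=\omega_0+N\Delta$. Define

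$$u_N(t)=e^{-N(\gamma/2+i\Delta)t},\qquad\nu_N=u_N-1 .$$

At $T=0$ the c.m. starts in its vacuum, and a state of $l$ quanta survives with amplitude $u^l$. Equation (4) gives

$$A_{kn}|0\rangle=\tbinom nk^{1/2}r^ks^{n-k}|n-k\rangle,\qquad A_{kn}^\dagger|0\rangle=\tbinom kn^{1/2}r^n(-s)^{k-n}|k-n\rangle .$$

Apart from free phases, the particle propagator is therefore the coefficient of $x^n/n!$ in $e^{u_Mx/M}$ times Eq. (6). The hole propagator is the coefficient of $x^n$ in Eq. (8) at $y=r^2x+s^2u_N$. Thus

$$\begin{aligned}\langle c_n(t)c_n^\dagger\rangle_N&=e^{-in\omega_0t}\sum_{l=0}^{n-N}\binom nl\Big(\frac{\nu_M}{M}\Big)^l,\\ \langle c_n^\dagger(t)c_n\rangle_M&=e^{in\omega_0t}\sum_{l=0}^{N-n}\binom{n+l}{l}\Big(\frac{\nu_N}{N}\Big)^l .\end{aligned}\tag{14}$$

Bosonization replaces both sums by $\sum_{l\le\delta}\nu^l/l!$, with $\delta=|n-N|$ [6]. We can now bound its error. The coefficient of $\nu^l/l!$ in Eq. (14) is a product of $l$ factors, which lie in $[1,1+\delta/M]$ for particles and in $[1-\delta/N,1]$ for holes. Since $|\nu|\le2$, the errors at equal $\nu$ are at most $e^2(e^{2\delta/M}-1)$ and $2e^2\delta/N$, respectively, at all times.

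Away from the Fermi level the difference survives the large-$N$ limit. For $n/N\to\xi\ne1$ at fixed $\nu$, the sums tend to $e^{\xi\nu}$. The undamped line ($\nu\to-1$) then has weight $e^{-\xi}$ instead of $1/e$, so particle-hole symmetry is lost. A hole at the bottom of the trap remains fully coherent, while a very energetic particle loses almost all of its coherent weight.

*Thermal dephasing* – In the bosonized model the undamped lines stay sharp at $T>0$, since every mode except the c.m. is free. At finite $N$ they do not, because the c.m. has a different frequency and damping rate in the two sectors.

We must evolve $X(0)=A(w,z)(1-q)q^{B^\dagger B}$ under Eq. (13), with $L=\sqrt MB$ to the left of $X$ and $L=\sqrt NB$ to its right. Define

$$\gamma_\downarrow=\gamma(\bar n+1)\sqrt{MN},\quad\gamma_\uparrow=q\gamma_\downarrow,\quad\bar\Gamma=\gamma(N+\tfrac12),\quad\Lambda=\gamma(\bar n+\tfrac12)+i\Delta,\quad\Sigma=M\Lambda+N\Lambda^* .$$

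The form $X=\mathcal N e^{\zeta B^\dagger}y^{B^\dagger B}e^{\zeta'B}$ solves the equation if

$$\begin{aligned}\dot y&=\gamma_\downarrow y^2-\Sigma y+\gamma_\uparrow,&\dot{\mathcal N}/\mathcal N&=\gamma_\downarrow(y+\zeta\zeta')-\bar n\bar\Gamma,\\ \dot\zeta&=(\gamma_\downarrow y-M\Lambda)\zeta,&\dot\zeta'&=(\gamma_\downarrow y-N\Lambda^*)\zeta' .\end{aligned}\tag{15}$$

Initially $y=rq$, $\zeta=sz$, $\zeta'=-sqw$ and $\mathcal N=(1-q)e^{rwz}$. Taking the trace with the adjoint of Eq. (4) gives the normalized generating function that replaces Eq. (11):

$$\frac{\mathcal N}{1-ry}\exp\Big[rw'z'+\frac{sz'\zeta-sw'\zeta'-s^2y\,w'z'+r\zeta\zeta'}{1-ry}\Big].\tag{16}$$

The fixed points of $y$ are $y_\pm=(\Sigma\pm\Omega)/2\gamma_\downarrow$, where $\mathrm{Re}\,\Omega>0$ and

$$\Omega^2=\big[\bar\Gamma+i\Delta(2\bar n+1)\big]^2+(\gamma^2+4\Delta^2)\,\bar n(\bar n+1).\tag{17}$$

Since $\mathrm{Re}\,\Sigma>\gamma_\downarrow+\gamma_\uparrow$, the solution stays in the disc $|y|<1$. Also $y_+y_-=q$, and $|y_+|>|y_-|$ because $\Sigma$ and $\Omega$ lie in the same quadrant. Hence $|y_+|>\sqrt q>y(0)$. As $(y-y_-)/(y-y_+)\propto e^{-\Omega t}$, we conclude that $y\to y_-$.

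For $p>0$, the inequality $\mathrm{Re}\,\Omega>p$ is equivalent to $\mathrm{Re}(\Omega^2)+[\mathrm{Im}(\Omega^2)]^2/4p^2-p^2>0$. For $p=\gamma(\bar n+\frac12)$ this expression equals $(\gamma^2+4\Delta^2)N(N+1)>0$. The asymptotic decay rates of $\zeta$ and $\zeta'$, namely $\frac12[\mathrm{Re}\,\Omega\pm\gamma(\bar n+\frac12)]$, are therefore positive.

The equation for $\mathcal N$ is integrated using

$$\gamma_\downarrow(y-y_-)=\frac{d}{dt}\ln(y-y_+),\qquad\gamma_\downarrow\zeta\zeta'=\frac{d}{dt}\frac{\zeta\zeta'}{y-y_+}.$$

It gives $\mathcal N\propto e^{-\lambda t}$ at long times, with $\lambda=\bar n\bar\Gamma-\gamma_\downarrow y_-=(\Omega-\bar\Gamma-i\Delta)/2$. In the total exponent of Eq. (16), the coefficients of $wz$ and $w'z'$ both tend to $(r-y_-)/(1-ry_-)$. Those of $zz'$ and $ww'$ tend to zero, so only $k=n$ survives in Eq. (10). The limit may be taken under the sum, because $\mu_k^>\le M$ and the $ww'$ coefficient enters at least to the power $k-n$, with prefactors polynomial in $k$. We obtain

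$$\lim_{t\to\infty}e^{(\lambda+in\omega_0)t}\langle c_n(t)c_n^\dagger\rangle_N=\mu_n^>\,(1-q)\Big(1-\frac{y_-^2}{q}\Big)\frac{(r-y_-)^{2n}}{(1-ry_-)^{2n+2}} .\tag{18}$$

The formerly sharp lines thus share the dephasing rate

$$\Gamma_\varphi=\frac{\mathrm{Re}\,\Omega-\bar\Gamma}{2}\;\simeq\;\frac{\bar n(\bar n+1)}{N^2}\,\frac{\Gamma^2/4+(\omega_0'-\omega_0)^2}{\Gamma},\tag{19}$$

where the second form holds for large $N$ at fixed $\bar n$ and $\Delta/\gamma$. The criterion above, with $p=\bar\Gamma$, gives $(\gamma^2+4\Delta^2)\bar n(\bar n+1)$. Hence $\Gamma_\varphi>0$ for every $N$ and every $T>0$. The propagator decays to zero, and the limits $N\to\infty$ and $t\to\infty$ do not commute.

The mechanism is that of a qubit dephased by the thermal quanta of an oscillator, and our Gaussian solution follows the treatment of that problem by Clerk and Utami [13]. Here the particle number plays the role of the qubit, and it changes the damping as well as the frequency.

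*Time-evolution of density matrix* – We return to $T=0$ and apply $\sum_{n_0}\Psi_{n_0}c_{n_0}^\dagger$ to the equilibrium state. The single-particle density matrix $\rho_{nn'}=\langle c_{n'}^\dagger c_n\rangle$ is determined by its characteristic function $\mathrm{tr}[\rho\,o(\alpha)]$, where $o(\alpha)=e^{\alpha a^\dagger}e^{-\alpha^*a}$. The corresponding one-body operator factorizes:

$$O(\alpha)=\sum_jo_j(\alpha)=e^{s\alpha B^\dagger}e^{-s\alpha^*B}\otimes O_{\rm rel}(\alpha).$$

At any coupling strength, Eq. (3) therefore gives

$$\langle c_{n_0'}O(\alpha,t)c_{n_0}^\dagger\rangle_N=\sum_{k,k'}R_{k'k}(\alpha e^{i\omega_0t})\,\big\langle A_{k'n_0'}^\dagger e^{s\alpha B^\dagger(t)}e^{-s\alpha^*B(t)}A_{kn_0}\big\rangle_N ,\tag{20}$$

with $R_{k'k}=\langle d_{k'}O_{\rm rel}d_k^\dagger\rangle$. The operator $B(t)$ evolves under $h_M$ and is linear in $\mathbf b$. The last average is thus generated by Eq. (11), with $t_1=-i\beta$, $t_2=0$, $\beta\to\infty$, and two more linear exponents.

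The kernel $R$ is again fixed by the uncoupled system. Let $P=1-Q$ project on the levels $n<N$, and put $|z\rangle=e^{za^\dagger}|0\rangle$ and $\langle z'|=\langle0|e^{z'a}$. Wick's theorem for the free Fermi sea gives $\langle c(z')Oc^\dagger(z)\rangle=\mathrm{tr}[\rho_0\,o]$, where

$$\rho_0(z,z')=Q|z\rangle\langle z'|Q+E_N(zz')P .$$

Dividing by the c.m. factor from Eq. (5), we find

$$\sum_{k,k'}R_{k'k}(\alpha)\frac{(rz')^{k'}(rz)^k}{\sqrt{k'!\,k!}}=e^{-(zz'+\alpha z'-\alpha^*z)/M}\,\mathrm{tr}[\rho_0\,o(\alpha)].\tag{21}$$

This completes the exact solution.

At weak coupling the coherent c.m. state in Eq. (5) stays coherent, and its factor becomes $e^{(zz'+\alpha u^*z'-\alpha^*uz)/M}$. Here and below, $u=u_M$ and $\nu=\nu_M$. The characteristic function is thus multiplied by $e^{(\alpha\nu^*z'-\alpha^*\nu z)/M}$, which is equivalent to

$$\rho(z,z';t)=\mathcal U\rho_0\,\mathcal U^{-1},\qquad\mathcal U=\exp\big[(\nu z\,a^\dagger-\nu^*z'a)/M\big].$$

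We expand in $z$ and $z'$, using the commuting operations $\mathrm{ad}_a=[a,\cdot\,]$ and $\mathrm{ad}_{a^\dagger}$. For $n_0,n_0'\ge N$ this gives $\rho=\sum\Psi_{n_0}\Psi^*_{n_0'}e^{i\omega_0(n_0'-n_0)t}\rho^{n_0n_0'}$, with the finite sum

$$\rho^{n_0n_0'}=\sum_{i=0}^{n_0-N}\sum_{j=0}^{n_0'-N}\sqrt{\frac{\binom{n_0}{i}\binom{n_0'}{j}}{i!\,j!}}\;\frac{\nu^i(-\nu^*)^j}{M^{i+j}}\;\mathrm{ad}_{a^\dagger}^i\mathrm{ad}_a^j\Big(|n_0-i\rangle\langle n_0'-j|+\delta_{n_0-i,\,n_0'-j}\,P\Big).\tag{22}$$

Equation (5) also gives $\langle c(z')B^\dagger Bc^\dagger(z)\rangle=zz'E_N(zz')/M$. A particle placed in a level $n_0>N$ therefore transfers to the bath the mean energy

$$\delta E(t)=\omega_0\,\frac{n_0}{N+1}\,\big(1-e^{-(N+1)\gamma t}\big).\tag{23}$$

Bosonization replaces the factor $n_0/(N+1)$ by one.

*High initial excitation* – Let $N\to\infty$ and $n_0-N\to\infty$, with $n_0/N\to\xi\ge1$ and with $\nu$ and $n_0-n_0'$ fixed. The limit studied in Ref. [6] is $\xi=1$.

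Consider matrix elements at a fixed distance from $n_0$ or from $N$. The commutators in Eq. (22) produce $2^{i+j}$ terms, each with $i+j$ ladder matrix elements of size $O(\sqrt N)$. The $(i,j)$ summand is thus bounded by $\mathrm{const}^{\,i+j}/(i!\,j!)$, and we may take the limit term by term. In each term, $a^\dagger$ becomes $\sqrt{n_0}\,E$ near the initial level and $\sqrt N E$ near the Fermi level, where $E|n\rangle=|n+1\rangle$.

Near the initial level, the series sums to $\exp[\xi(\nu+\nu^*)(1-\mathcal S)]\,|n_0\rangle\langle n_0'|$, where $\mathcal S$ lowers both indices by one. Hence

$$\rho^{n_0n_0'}_{n_0-l,\,n_0'-l}\to e^{-\bar l}\,\frac{\bar l^{\,l}}{l!},\qquad\bar l=2\xi\,(1-\mathrm{Re}\,u).\tag{24}$$

Near the Fermi level, the series conjugates $P$ with $\exp[\sqrt\xi(\nu E-\nu^*E^{-1})]$ and keeps the elements with $n-n'=n_0-n_0'$. The generating function of the Bessel functions then gives

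$$\rho^{n_0n_0'}_{nn'}\to\delta_{n-n',\,n_0-n_0'}\Big(\frac{\nu}{|\nu|}\Big)^{n-n'}\sum_{k<N}J_{n-k}\big(2\sqrt\xi|\nu|\big)\,J_{n'-k}\big(2\sqrt\xi|\nu|\big).\tag{25}$$

The sum is the discrete Bessel kernel [14]. At $\xi=1$ it replaces the triple sum for the heating in Ref. [6].

The particle loses $2\xi(1-\mathrm{Re}\,u)$ quanta on average, and the sea gains $\frac12\sum_ll^2J_l^2=\xi|\nu|^2$. The difference, $\xi(1-|u|^2)$, agrees with Eq. (23). At long times the bath and the sea each receive $\xi$ quanta.

*Generic coupling* – Reference [6] obtains complete relaxation by coupling the bath to all boson modes, with amplitudes independent of the level index. We show that a single cubic potential is enough, at any $N$. Replace the coupling by $F\sum_jV(a_j+a_j^\dagger)$, with $V(x)=v_1x+v_2x^2+v_3x^3$. The components that lower the energy by $\ell$ quanta are

$$L_1=\sum_j\big[(v_1+3v_3)a_j+3v_3a_j^\dagger a_j^2\big],\qquad L_2=v_2\sum_ja_j^2,\qquad L_3=v_3\sum_ja_j^3 .$$

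We work with the $T=0$ weak-coupling master equation. It contains $\sum_\ell\gamma_\ell\mathcal D[L_\ell]$, with $\gamma_\ell>0$, and further terms that conserve the number $\mathcal E$ of quanta above the Fermi sea. We claim that if

$$v_2\,v_3\,(v_1+3Nv_3)\ne0,\tag{26}$$

then every $N$-particle state relaxes to the Fermi sea.

To prove this, represent $a_j^\dagger$ by $w_j$ and $a_j$ by $\partial_j$. The Fermi sea is $\Phi=\prod_{i<j}(w_i-w_j)$. Every state with bounded $\mathcal E$ has the form $f\Phi$, where $f$ is a polynomial in the power sums $p_\ell=\sum_jw_j^\ell$. Let $\mathcal R$ be the sum of the ranges of the $L_\ell^\dagger$ on these states.

The space $\mathcal R$ contains all states $p_2f\Phi$. Since $[L_1^\dagger,p_\ell]=3v_3\ell\,p_{\ell+1}$, by induction it contains all $p_\ell f\Phi$ with $\ell\ge2$. Next, $\sum_jw_j^2\partial_j\Phi=(N-1)p_1\Phi$ implies

$$L_1^\dagger f\Phi=(v_1+3Nv_3)\,p_1f\Phi+3v_3\sum_{\ell\ge1}\ell\,p_{\ell+1}\frac{\partial f}{\partial p_\ell}\,\Phi ,$$

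so $\mathcal R$ also contains all $p_1f\Phi$. It therefore contains every excited eigenstate of $\mathcal E$, and $\Phi$ is the only state annihilated by all the $L_\ell$.

On the invariant, finite-dimensional space $\mathcal E\le\mathcal E_0$, it follows that

$$\frac{d}{dt}\langle\mathcal E\rangle=-\sum_\ell\ell\gamma_\ell\langle L_\ell^\dagger L_\ell\rangle\le-\kappa\langle\mathcal E\rangle$$

for some $\kappa>0$ that depends on $N$ and $\mathcal E_0$. General initial states follow by approximation in trace norm, which proves the claim.

Degree three is the lowest that works for $N\ge3$. If $v_3=0$, the state with $\mathcal E=3$ that is orthogonal to $p_1^3\Phi$ and $p_1p_2\Phi$ is annihilated by $L_1$ and $L_2$. It is stationary, because $[L_\ell,L_\ell^\dagger]$ and the diagonal part of the coupling are then functions of $\mathcal E$ alone.

The relaxation under condition (26) relies on the level dependence of the matrix elements. Freezing them at the Fermi level, as in bosonization, would leave all boson modes beyond the third undamped.

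*Conclusions* – We have obtained the propagators of the many-fermion Caldeira-Leggett model for every particle number, level, coupling strength and temperature, and the density matrix of an added particle at $T=0$. The explicit decay laws and the result on cubic coupling refer to the weak-coupling limit. There, the zero-temperature propagators of Marquardt and Golubev are recovered near the Fermi level, with an error bound uniform in time. Outside that regime three of the bosonized model's predictions change: the energy loss and the heating grow with the injection energy, the sharp spectral lines are broadened at any nonzero temperature, and a cubic coupling already removes all undamped excitations.

---

[1] U. Weiss, *Quantum Dissipative Systems* (World Scientific, Singapore, 2000).

[2] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).

[3] D. S. Golubev and A. D. Zaikin, Phys. Rev. B **59**, 9195 (1999).

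[4] A. H. Castro Neto, C. Chamon, and C. Nayak, Phys. Rev. Lett. **79**, 4629 (1997).

[5] P. Degiovanni, C. Grenier, and G. Fève, Phys. Rev. B **80**, 241307(R) (2009).

[6] F. Marquardt and D. S. Golubev, Phys. Rev. Lett. **93**, 130404 (2004); quant-ph/0305098.

[7] F. Marquardt and D. S. Golubev, Phys. Rev. A **72**, 022113 (2005); cond-mat/0409401.

[8] C. Huang, A. Ahrens, M. Beutel, and K. Varga, arXiv:2108.01702; V. Rokaj, S. I. Mistakidis, and H. R. Sadeghpour, arXiv:2207.03436.

[9] A. E. L. Dieperink and T. de Forest, Phys. Rev. C **10**, 543 (1974).

[10] H. Horiuchi, Prog. Theor. Phys. Suppl. **62**, 90 (1977).

[11] R. Balian and E. Brézin, Nuovo Cimento B **64**, 37 (1969).

[12] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[13] A. A. Clerk and D. W. Utami, Phys. Rev. A **75**, 042302 (2007); cond-mat/0611759.

[14] A. Borodin, A. Okounkov, and G. Olshanski, J. Amer. Math. Soc. **13**, 481 (2000).
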